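\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qn}[1]{\mathbb{Q}_{p,#1}}
\newcommand{\ol}{o_L}
\newcommand{\oc}{o_{\mathbb{C}_p}}
\newcommand{\x}{\mathfrak{X}}
\newcommand{\oo}{\mathscr{O}^{\circ}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title[An Ax--Sen--Tate inequality on the character variety]{An optimal Ax--Sen--Tate inequality for bounded functions on the character variety}
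\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\x$ be the Schneider--Teitelbaum character variety of $\ol$, where $L/\Qp$ is finite. Colovi\'c proved that the Galois invariant bounded functions on $\x_{\Cp}$ are the $L$-valued measures. We prove that a bounded function which the Galois group moves by at most $\eta$ is at distance at most $p^{1/(p-1)}\eta$ from the $L$-valued measures, and that this constant is optimal. We also find the optimal constant for the distance to the $\Cp$-valued measures; it depends on $L$. As a consequence, the torsion of $H^1(\x,\oo)$ is killed by $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L/\Qp$ be a finite extension with ring of integers $\ol$, uniformizer $\pi$, ramification index $e$ and residue field of cardinality $q$. The locally $L$-analytic characters of the additive group $\ol$ are the points of a rigid analytic curve $\x$ over $L$, the character variety of Schneider and Teitelbaum \cite{ST}. Rings built from the bounded functions on $\x$ serve as coefficients for the $(\varphi,\Gamma)$-modules of Berger, Schneider and Xie \cite{BSX}.

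Let $A$ be the Banach algebra of bounded analytic functions on $\x_{\Cp}$, with the supremum norm. For a complete field $L\subseteq K\subseteq\Cp$, integration of characters embeds the space $M_K$ of $K$-valued measures on $\ol$ isometrically into $A$. Ardakov and Berger \cite{AB} studied the question whether every function on $\x$ that is defined over $L$ and bounded by $1$ lies in $\ol[[\ol]]$. Colovi\'c \cite[Theorem 1.1]{Col} showed that the answer is yes, and the quadratic case was settled independently by Berger, Sprang and Steingart \cite{BSS}. In terms of the absolute Galois group $G_L$, the result says that $A^{G_L}=M_L$.

This has the same shape as the Ax--Sen--Tate theorem $\Cp^{G_L}=L$. Behind the latter there is an inequality: an element of $\Cp$ that is almost invariant is close to $L$ \cite{Ax,LB}. In this paper we prove the corresponding inequality on the character variety. For an element $F$ of a normed space on which $G_K$ acts, put
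\[
\Delta_K(F)=\sup_{\sigma\in G_K}|\sigma F-F|.
\]

\begin{theorem}\label{main}
Let $L\subseteq K\subseteq\Cp$ be a complete field that is not perfectoid, for instance $K=L$. Then for every $F\in A$
\[
\dist(F,M_K)\le p^{1/(p-1)}\,\Delta_K(F).
\]
If $K/L$ is finite, the constant is optimal.
\end{theorem}

Colovi\'c's theorem is the case $K=L$ and $\Delta_L(F)=0$. We do not use it in the proof. The usual arguments for Ax's inequality do not apply to $A$, because for $L\ne\Qp$ the action of $G_L$ on $A$ is not continuous, see Section \ref{coordinate}.

The constant in Theorem \ref{main} is already forced by the constant functions. To see the contribution of the geometry of $\x$, we work modulo the space $M=M_{\Cp}$ of all measures.

\begin{theorem}\label{second}
Let $K$ be as in Theorem \ref{main} and put
\[
\theta_L=\frac1{p-1}-\frac{q}{ep(q-1)}.
\]
Then for every $F\in A$
\[
\dist(F,M)\le p^{\theta_L}\sup_{\sigma\in G_K}\dist(\sigma F-F,M).
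\]
If $L\neq\Qp$, equality holds for some $F\notin M$.
\end{theorem}

In particular, $F$ is a measure as soon as all the differences $\sigma F-F$ are measures. The hypothesis on $K$ cannot be weakened: if $L\ne\Qp$ and $K$ is perfectoid, both theorems fail with any constant, see Proposition \ref{perfectoid}.

Two ideas in the proof are taken from \cite{Col}. The first is that certain translates of a torsion character of large order are its Galois conjugates. The second is that the norm of a function can be computed on the $p$-power roots of one torsion character, which refines a theorem of Berger \cite{Ber}. In \cite{Col} these ideas are applied to normalized trace operators. Such operators involve a division by $p$, so they amplify the error when a function is only almost invariant. We replace them with an exact formula for $\dist(F,M)$, which rests on a theorem of Fresnel and de Mathan. Section \ref{sketch} gives an outline.

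Theorem \ref{main} yields a version of Colovi\'c's theorem modulo $\pi^n$, and a finiteness statement with coefficients. Let $\oo$ be the sheaf of functions bounded by $1$ on the rigid space $\x$ over $L$, and put $e_0=\lceil e/(p-1)\rceil$.

\begin{corollary}\label{modpi}\leavevmode
\begin{enumerate}
\item For $n\ge e_0$, every global section of $\oo/\pi^n\oo$ is congruent modulo $\pi^{n-e_0}$ to an element of $\ol[[\ol]]$.
\item The $\ol$-torsion of $H^1(\x,\oo)$ is killed by $\pi^{e_0}$, and hence by $p$.
\item Let $\mathscr V$ be a locally free $\oo$-module of finite rank such that $\mathscr V/\pi^{e_0+1}\mathscr V$ is free over $\oo/\pi^{e_0+1}\oo$. Then $H^0(\x,\mathscr V)$ is a finitely generated $\ol[[\ol]]$-module.
\end{enumerate}
\end{corollary}

We do not determine whether the exponent $e_0$ in this corollary can be lowered.

The method also applies to the character varieties of Kings and Sprang \cite{KS}. Let $T$ be a free $\Zp$-module of finite rank and let $W\subseteq\Hom_{\Zp}(T,K)$ be a $K$-subspace. The variety $\widehat T_W$ is the closed subgroup of the polydisc of characters of $T$ defined by the condition $\log\chi\in W\otimes_K\Cp$. Examples are $\x$ and its powers.

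\begin{theorem}\label{general}
Let $K\subseteq \Cp$ be a complete field that is not perfectoid, and suppose that $W$ separates the points of $T$. Then the inequality of Theorem \ref{main} holds for the bounded functions on $(\widehat T_W)_{\Cp}$ and the $K$-valued measures on $T$.
\end{theorem}

\begin{remark}
Applying Theorem \ref{main} to all finite extensions $K/L$ identifies the continuous vectors of $A$. The map $\sigma\mapsto\sigma F$ is norm continuous if and only if $F$ lies in the closure of $\bigcup_{[K:L]<\infty}M_K$.
\end{remark}

\subsection{Structure of the paper}
Section \ref{background} fixes notation, states the results we quote and outlines the argument. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{second} in Section \ref{proofsecond}. The proofs of two auxiliary statements are postponed. Section \ref{secboundary} treats analytic boundaries and deduces Theorem \ref{general}, and Section \ref{sectower} treats the cyclotomic tower over $K$. Corollary \ref{modpi} is proved in Section \ref{secmodpi}.

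\section{Notation and background}\label{background}

We normalize by $|p|=p^{-1}$ and $v(p)=1$. Fix primitive $p^n$-th roots of unity $\eps_n$ with $\eps_{n+1}^p=\eps_n$. For a subfield $E\subseteq\Cp$ write $E_n=E(\eps_n)$ and $E_\infty=\bigcup_nE_n$; in particular $\Qn n=\Qp(\eps_n)$. For $s\ge0$ put
\[
c_s=|\eps_{s+1}-1|^{-1}=p^{1/(p^s(p-1))}.
\]
Thus $c_0=p^{1/(p-1)}$, and $c_s$ decreases to $1$.

\subsection{The character variety}\label{charvar}
Put $T=\ol$. Fix a $\Zp$-basis $t_1,\dots,t_d$ of $T$, with coordinate functions $x_1,\dots,x_d$. We write the group $\x(\Cp)$ multiplicatively. Its torsion subgroup $\Gamma=\bigcup_n\x[p^n]$ consists of all characters of $T$ of finite order. We have $\Gamma=\Gamma_1\times\dots\times\Gamma_d$, where $\Gamma_i\cong\mu_{p^\infty}$ consists of those that factor through $x_i$.

The Galois group acts on characters through their values, and it acts isometrically on $A$ by $(\sigma F)(\chi)=\sigma(F(\sigma^{-1}\chi))$. Hence
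\begin{equation}\label{almostequiv}
|F(\sigma\chi)-\sigma(F(\chi))|\le\Delta_K(F)\qquad(\sigma\in G_K,\ \chi\in\x(\Cp)).
\end{equation}
Define $\varphi:A\to A$ by $(\varphi F)(\chi)=F(\chi^p)$; note that we use $p$ here rather than $\pi$. This operator commutes with the Galois action. It is an isometry because $\x(\Cp)$ is $p$-divisible.

A measure $\mu\in M$ is a bounded linear form on the continuous functions $T\to\Cp$. By Mahler's theorem it is given by an arbitrary bounded family of moments
\[
\mu_{\mathbf k}=\mu\left(\binom{x_1}{k_1}\cdots\binom{x_d}{k_d}\right),\qquad \mathbf k\in\mathbb Z_{\ge0}^d,
\]
and its norm is $\sup_{\mathbf k}|\mu_{\mathbf k}|$. It belongs to $M_K$ when all its moments lie in $K$. We regard $\mu$ as the function $\chi\mapsto\mu(\chi)$. Then $(\sigma\mu)_{\mathbf k}=\sigma(\mu_{\mathbf k})$, and $\varphi^s$ maps $M$ onto the measures supported on $p^sT$. The Dirac measure at $t$ is denoted by $\delta_t$. We abbreviate
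\[
D(F)=\dist(F,M),\qquad \overline\Delta_K(F)=\sup_{\sigma\in G_K}D(\sigma F-F).
\]
Clearly $\overline\Delta_K(F)\le\Delta_K(F)$.

\subsection{Translation operators}\label{translations}
Let $B$ be the Banach algebra of sums $P=\sum_{\xi\in\Gamma}a_\xi[\xi]$ with $a_\xi\in\Cp$ tending to $0$, with product $[\xi][\xi']=[\xi\xi']$ and norm $|P|=\max|a_\xi|$. Let $B_i$ be the subalgebra of sums supported on $\Gamma_i$. For $F\in A$ and $t\in T$ put
\[
(PF)(\chi)=\sum_\xi a_\xi F(\chi\xi),\qquad \widehat P(t)=\sum_\xi a_\xi\xi(t).
\]
The first formula makes $A$ a $B$-module with $|PF|\le|P||F|$. The second is a contractive ring homomorphism from $B$ to the continuous functions on $T$. Let $J$ be its kernel and put $J_i=J\cap B_i$. On a measure, $P$ acts as multiplication by the function $\widehat P$. So $J$ kills $M$, and
\begin{equation}\label{easy}
|PF|\le|P|\,D(F)\qquad(P\in J,\ F\in A).
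\end{equation}

The following is the theorem of Fresnel and de Mathan \cite{FdM} on the Fourier transform for $\Zp$, in our notation. It is stated in the introduction of \cite{Ber} and reproved in that paper.

\begin{theorem}[Fresnel--de Mathan]\label{fdm}
Let $f:\Zp\to\Cp$ be continuous and let $\rho>1$. There is $P\in B_i$ with $\widehat P=f(x_i)$ and $|P|\le\rho|f|$.
\end{theorem}

Given $\rho>1$, we may therefore choose elements
\begin{equation}\label{Qik}
Q_{i,k}\in B_i,\qquad \widehat Q_{i,k}=\binom{x_i}{k},\qquad |Q_{i,k}|\le\rho .
\end{equation}
For $\mu\in M$ we then have $\mu_{\mathbf k}=(Q_{1,k_1}\cdots Q_{d,k_d}\mu)(1)$. Letting $\rho\to1$ shows that $M\to A$ is an isometry, which is \cite[Theorem C]{Ber}. In particular $M_K$ is closed in $A$.

\subsection{The Lubin--Tate coordinate}\label{coordinate}
Let $\phi(Z)=\pi Z+Z^q$. Write $\oplus$ and $[a](Z)$ for the addition law and the endomorphisms of the Lubin--Tate group with $[\pi]=\phi$. By \cite[Section 3]{ST}, the group $\x_{\Cp}$ is isomorphic to the open unit disc with the law $\oplus$. Thus $A=\oc[[Z]][1/p]$ with the Gauss norm. In this coordinate
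\[
\delta_a(Z)=\delta_1([a](Z))=1+a\Omega Z+\cdots,\qquad v(\Omega)=\frac1{p-1}-\frac1{e(q-1)} .
\]
An element $\sigma\in G_L$ acts on the coefficients of a power series and sends $Z$ to $[\tau(\sigma)^{-1}](Z)$, for a continuous character $\tau:G_L\to\ol^\times$. The image of $\tau$ is open if $L\ne\Qp$; see \cite[Sections 1 and 2]{AB} for these facts. Since $|\sigma Z-Z|=1$ whenever $\tau(\sigma)\ne1$, the action on $A$ is then not continuous.

\subsection{Analytic boundary}
Berger \cite[Theorem D]{Ber} proved that the norm of $F\in A$ is the supremum of its absolute values on $\Gamma$. We need the following refinement.

\begin{proposition}\label{boundary}
For $F\in A$ and $\zeta\in\Gamma$ we have
\[
|F|=\limsup_{k\to\infty}\ \max_{\xi^{p^k}=\zeta}|F(\xi)|.
\]
\end{proposition}

For functions defined over $L$ this is proved in \cite[Section 4]{Col}, using the action of $\ol$ on $\x$. In Section \ref{secboundary} we give a proof that does not use this action, so that it also covers $\widehat T_W$.

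\subsection{Complete subfields of $\Cp$}\label{fields}
By the Ax--Sen--Tate theorem, a complete subfield $K\subseteq\Cp$ is the closure of the union of the finite extensions $E/\Qp$ that it contains. For a finite extension of local fields, let $\dd(E'/E)$ be the valuation of the different. It is additive in towers and does not increase under base change.

The field $K$ is perfectoid if and only if $K\cap\overline{\mathbb Q}_p$ is deeply ramified \cite[Lemma 2.21]{KP}. By \cite[Section 2]{CG} this gives the following alternative.
\begin{itemize}
\item If $K$ is not perfectoid, the numbers $\dd(E/\Qp)$, for $E\subseteq K$ finite over $\Qp$, are bounded. Finite extensions of $K$ are then not perfectoid either.
\item If $K$ is perfectoid, its value group is dense, and $\tr(\mathfrak m_{K'})=\mathfrak m_K$ for every finite extension $K'/K$.
\end{itemize}

\begin{theorem}[Le Borgne]\label{leborgne}
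For a complete subfield $K\subseteq\Cp$ and $x\in\Cp$ we have $\dist(x,K)\le c_0\Delta_K(x)$.
\end{theorem}

For $K/\Qp$ finite this is \cite[Th\'eor\`eme 1.7]{LB}. In general we may assume by continuity that $x$ is algebraic over $\Qp$. Its conjugates over $K$ are then its conjugates over a sufficiently large finite extension $E\subseteq K$ of $\Qp$, and the finite case applies.

\subsection{Sketch of the proof}\label{sketch}
The characters of finite order satisfy many infinite linear relations, namely the elements of $J$, and the values of a measure satisfy the same relations. The first step is a quantitative converse: $D(F)$ is the supremum of $|PF|$ over the unit balls of $J_1,\dots,J_d$.

An element of $J_i$ is a limit of sums $Q=\sum_ja_j[\zeta^j]$ supported on finite cyclic groups. We compute $|QF|$ at characters $\xi$ with $\xi^{p^k}=\zeta$ and $k$ large. The points $\xi\zeta^j$ are Galois conjugates of $\xi$. So $(QF)(\xi)$ is close to a linear combination of conjugates of the single number $F(\xi)$. That number is close to a linear combination of roots of unity with bounded coefficients. On each root of unity, the combination of conjugates produces a value of $\widehat Q$, and these values tend to $0$. No step divides by $p$.

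The only loss occurs when $F(\xi)$ is approximated in a cyclotomic field. If $F$ is replaced by $\varphi^sF$, we may approximate $s$ steps higher in the tower, and the loss drops to $c_s$. Thus $\varphi^sF$ is near a measure $\mu$, with a constant tending to $1$. It remains to discard the part of $\mu$ outside $p^sT$ and to move the other part into $M_K$. These two operations affect different parts of $\mu$, so their losses do not multiply. This is what makes the constant optimal.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Throughout this section $K$ is not perfectoid. We begin with the formula for the distance to the measures.

\begin{lemma}\label{distance}
For $F\in A$ we have
\[
D(F)=\max_{1\le i\le d}\ \sup_{P\in J_i,\,|P|\le1}|PF|=\sup_{P\in J,\,|P|\le1}D(PF).
\]
\end{lemma}

\begin{proof}
Call the second and third expressions $\eta$ and $\eta'$. Both are at most $D(F)$ by \eqref{easy}. By scaling, $|PF|\le\eta|P|$ for all $P\in J_i$.

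Let $\rho>1$ and choose $Q_{i,k}$ as in \eqref{Qik}. The numbers
\[
\mu_{\mathbf k}=(Q_{1,k_1}\cdots Q_{d,k_d}F)(1)
\]
are bounded, so they are the moments of a measure $\mu$. Take $\xi=\xi_1\cdots\xi_d\in\Gamma$ with $\xi_i\in\Gamma_i$, and put
\[
R_i=\sum_{k\ge0}(\xi(t_i)-1)^kQ_{i,k}\in B_i.
\]
Then $|R_i|\le\rho$ and $\widehat R_i=\xi_i$, so $[\xi_i]-R_i\in J_i$. The Mahler expansion of $\xi$ gives $\mu(\xi)=(R_1\cdots R_dF)(1)$, while $F(\xi)=([\xi]F)(1)$. From
\[
[\xi]-R_1\cdots R_d=\sum_{i=1}^dR_1\cdots R_{i-1}\,\bigl([\xi_i]-R_i\bigr)\,[\xi_{i+1}\cdots\xi_d]
\]
we obtain $|F(\xi)-\mu(\xi)|\le\rho^d\eta$. Proposition \ref{boundary} gives $|F-\mu|\le\rho^d\eta$. Letting $\rho\to1$ shows that $D(F)=\eta$.

For the other equality we extract approximate $p$-th roots, a standard device of almost ring theory. Let $P\in J_i$ with $|P|\le1$. Choosing $p$-th roots of the coefficients and of the characters in $P$, we find $Q_0\in B_i$ with $|Q_0|\le1$ and $|Q_0^p-P|\le p^{-1}$. Then $|\widehat Q_0|\le p^{-1/p}$. By Theorem \ref{fdm} there is $R\in B_i$ with $\widehat R=\widehat Q_0$ and $|R|\le p^{-1/(2p)}$. The element $Q=Q_0-R$ lies in $J_i$ and satisfies $|Q|\le1$ and $|P-Q^p|\le p^{-1/2}$. By \eqref{easy},
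\[
|Q^pF|=|Q^{p-1}(QF)|\le D(QF)\le\eta',\qquad |(P-Q^p)F|\le p^{-1/2}D(F).
\]
Taking the supremum over $P$ and $i$ gives $D(F)\le\max(\eta',p^{-1/2}D(F))$. Hence $D(F)\le\eta'$.
\end{proof}

To bound $|PF|$ we need two facts about the cyclotomic tower over $K$. They are proved in Section \ref{sectower}.

\begin{lemma}\label{tower}
For every $\rho>1$ there is an integer $m\ge2$ with the following properties.
\begin{enumerate}
\item For $n\ge m$ we have $[K_n:K_m]=p^{n-m}$, so that $\cyc(G_{K_m})=1+p^m\Zp$. If $y=\sum_{0\le u<p^{n-m}}b_u\eps_n^u$ with $b_u\in K_m$, then $\max_u|b_u|\le\rho|y|$.
\item For $s\ge0$, $n\ge m+s$ and $x\in\Cp$ we have $\dist(x,K_n)\le\rho\,c_s\,\Delta_{K_{n-s}}(x)$.
\end{enumerate}
\end{lemma}

The next proposition is the central estimate.

\begin{proposition}\label{key}
Let $F\in A$, $s\ge0$ and $P\in J_i$. Then $|P\varphi^sF|\le c_s\,|P|\,\Delta_K(F)$.
\end{proposition}

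\begin{proof}
Fix $\rho>1$, an integer $m$ as in Lemma \ref{tower}, and a real number $\eta>\rho c_s\Delta_K(F)$. Put $C=\rho\max(|F|,\eta)$. We claim that every finitely supported $Q\in B_i$ satisfies
\begin{equation}\label{finite}
|Q\varphi^sF|\le\max\bigl(\eta|Q|,\ C|\widehat Q|\bigr).
\end{equation}
Since $\Gamma_i\cong\mu_{p^\infty}$, we can write $Q=\sum_{0\le j<p^l}a_j[\zeta^j]$, where $\zeta$ has exact order $p^l$ and $l\ge1$. Let $k\ge m+s$ and let $\xi$ be a character with $\xi^{p^k}=\zeta$. Put $n=k+l$ and $x=(\varphi^sF)(\xi)=F(\xi^{p^s})$.

The character $\xi^{p^s}$ has values in $K_{n-s}$. Hence $\Delta_{K_{n-s}}(x)\le\Delta_K(F)$ by \eqref{almostequiv}. Lemma \ref{tower} provides
\[
y=\sum_ub_u\eps_n^u\in K_n\quad\text{with}\quad |x-y|\le\eta,\qquad b_u\in K_m,\qquad |b_u|\le C.
\]
For each $j$ choose $\sigma_j\in G_{K_m}$ with $\cyc(\sigma_j)=1+jp^k$. Then $\sigma_j\xi=\xi\zeta^j$ and $\sigma_j\eps_n=\eps_n\eps_l^j$. By \eqref{almostequiv}, the value $(\varphi^sF)(\xi\zeta^j)$ is within $\eta$ of $\sigma_jx$, and so within $\eta$ of $\sigma_jy$. Therefore $(Q\varphi^sF)(\xi)$ is within $\eta|Q|$ of
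\[
\sum_ja_j\,\sigma_jy=\sum_ub_u\eps_n^u\sum_ja_j\eps_l^{uj}.
\]
The inner sum on the right equals $\widehat Q(t)$ for any $t\in T$ with $\zeta(t)=\eps_l^u$, and such a $t$ exists because $\zeta$ has order $p^l$. So $|(Q\varphi^sF)(\xi)|$ is at most the right hand side of \eqref{finite}. This holds for all $k\ge m+s$ and all $\xi$ with $\xi^{p^k}=\zeta$. Proposition \ref{boundary} now gives \eqref{finite}.

Let $Q$ tend to $P$ in $B_i$. Then $|\widehat Q|\to0$, and $C$ does not depend on $Q$. Thus $|P\varphi^sF|\le\eta|P|$. Finally let $\eta\to\rho c_s\Delta_K(F)$ and $\rho\to1$.
\end{proof}

\begin{theorem}\label{core}
For $F\in A$ and $s\ge0$ we have $D(\varphi^sF)\le c_s\,\overline\Delta_K(F)$.
\end{theorem}

\begin{proof}
Proposition \ref{key} applies to every finite extension $K'/K$. With the first equality of Lemma \ref{distance} it gives
\begin{equation}\label{weakcore}
D(\varphi^sH)\le c_s\inf_{K'}\Delta_{K'}(H)\qquad(H\in A).
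\end{equation}
Let $P=\sum a_\xi[\xi]\in J$ with $|P|\le1$, and put $Q=\sum a_\xi[\xi^{p^s}]$. Then $|Q|\le1$ and $P\varphi^sF=\varphi^s(QF)$. Moreover $Q\in J$, because $\widehat Q(t)=\widehat P(p^st)$. The group $G_K$ acts continuously on $B$ by $\sigma(a[\xi])=\sigma(a)[\sigma\xi]$, and
\[
\sigma(QF)-QF=(\sigma Q-Q)\,\sigma F+Q(\sigma F-F).
\]
The first term tends to $0$ as $\sigma\to1$. The second has norm at most $\overline\Delta_K(F)$ by \eqref{easy}. So \eqref{weakcore} for $H=QF$ yields $D(P\varphi^sF)\le c_s\overline\Delta_K(F)$. Now take the supremum over $P$ and use the second equality of Lemma \ref{distance}.
\end{proof}

It remains to pass from $\varphi^sF$ back to $F$.

\begin{definition}\label{admissible}
A number $0<\kappa\le1$ is \emph{admissible} if for every $s\ge1$ and $a\in T\setminus p^sT$ there is $P\in B$, supported on $\x[p^s]$, such that
\[
\widehat P(0)=0,\qquad|\widehat P(a)|\ge\kappa,\qquad |PF|\le|F|\ \text{ for all }F\in A.
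\]
\end{definition}

The number $c_0^{-1}$ is admissible. Indeed, take $P=[\xi]-[1]$, where $\xi\in\x[p^s]$ satisfies $\xi(a)\neq1$.

\begin{lemma}\label{descent}
Let $\kappa$ be admissible, $F\in A$ and $\mu\in M$. Define $\nu\in M$ by $\varphi^s\nu=1_{p^sT}\,\mu$. Then
\[
|F-\nu|\le\kappa^{-1}|\varphi^sF-\mu|.
\]
\end{lemma}

\begin{proof}
Let $a\notin p^sT$ and take $P$ as in Definition \ref{admissible}. The function $\varphi^sF$ is invariant under translation by $\x[p^s]$, so $P\varphi^sF=\widehat P(0)\varphi^sF=0$. Since $\widehat P$ is constant on $a+p^sT$, we get
\[
\kappa\,|1_{a+p^sT}\,\mu|\le|\widehat P\mu|=|P(\mu-\varphi^sF)|\le|\mu-\varphi^sF|.
\]
Summing over the nonzero classes modulo $p^sT$ gives $|\mu-\varphi^s\nu|\le\kappa^{-1}|\mu-\varphi^sF|$. The lemma follows because $\varphi^s$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta>\Delta_K(F)$, and choose $s$ with $c_s\Delta_K(F)<\eta$. By Theorem \ref{core} there is $\mu\in M$ with $|\varphi^sF-\mu|\le\eta$. Let $\nu$ be as in Lemma \ref{descent}, so that $|F-\nu|\le c_0\eta$.

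We have $\Delta_K(\mu)\le\max(\Delta_K(F),\eta)=\eta$. Restriction to $p^sT$ is a Galois equivariant contraction of $M$, so $\Delta_K(\nu)\le\eta$ as well. Applying Theorem \ref{leborgne} to each moment of $\nu$ gives $\dist(\nu,M_K)\le c_0\eta$. Hence $\dist(F,M_K)\le c_0\eta$, which proves the inequality.

Suppose that $K/L$ is finite, and let $x$ be a $p$-th root of a uniformizer of $K$, viewed as a constant function. Then $\Delta_K(x)=c_0^{-1}|x|$. Evaluation at the trivial character shows that $\dist(x,M_K)\ge\dist(x,K)=|x|$. So the constant is optimal.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{proofsecond}

The operator norm of $P$ on $A$ can be much smaller than $|P|$. We use this to find a larger admissible number. We work in the coordinate of Section \ref{coordinate}. Note that $\theta_L\ge0$, with equality only for $L=\Qp$.

\begin{lemma}\label{gauss}
Let $b\in\ol^\times$, and let $1+\sum_{i=1}^{q-1}g_iZ^i$ be the remainder of $\delta_b(Z)$ on Weierstrass division by $\phi(Z)$. Then $v(g_i)\ge\theta_L$ for all $i$, with equality for $i=q/p$.
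\end{lemma}

\begin{proof}
Let $\omega^{q-1}=-\pi$. The nonzero roots of $\phi$ are $[u](\omega)=u\omega$ for $u\in\mu_{q-1}$. The map $\psi(a)=\delta_b([a](\omega))$ is a nontrivial additive character of $\ol/\pi\ol$. We have $\psi(u)-1=\sum_ig_i\omega^iu^i$ for $u\in\mu_{q-1}$, and so
\[
(q-1)\,g_i\,\omega^i=\sum_{u\in\mu_{q-1}}u^{-i}(\psi(u)-1).
\]
Write $i=\sum_ji_jp^j$ in base $p$. For $i<q-1$ the right hand side is a Gauss sum, and its valuation is $\sum_ji_j/(p-1)$ by Stickelberger's theorem \cite[Proposition 6.13]{Was}. For $i=q-1$ it equals $-q$, and the same formula holds. Therefore
\[
v(g_i)=\sum_ji_j\left(\frac1{p-1}-\frac{p^j}{e(q-1)}\right).
\]
Here $p^j\le q/p$. So each bracket is at least $\theta_L$, with equality for $p^j=q/p$.
\end{proof}

The number $\theta_L$ also occurs in the introduction of \cite{AB}, as the $p$-adic valuation of the coefficient of $Z^{q/p}$ in $\delta_1(Z)$.

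\begin{proposition}\label{bestkappa}
The number $p^{-\theta_L}$ is admissible.
\end{proposition}

\begin{proof}
Let $a\notin p^s\ol$ and write $a=\pi^jb$ with $b\in\ol^\times$ and $j<es$. Let $\phi_j=[\pi^j](Z)$, a distinguished polynomial of degree $q^j$. The polynomials $Z^l\phi_j^i$ with $0\le l<q^j$ and $0\le i<q$ form an $\oc$-basis of $\oc[[Z]]/(\phi_{j+1})$. Let $\lambda:A\to\Cp$ be the linear form that reduces modulo $\phi_{j+1}$ and takes the coefficient of $\phi_j^{q/p}$ in this basis. It has norm at most $1$, and $\lambda(1)=0$. Since $\delta_a(Z)=\delta_b(\phi_j(Z))$, we have $\lambda(\delta_a)=g_{q/p}$ in the notation of Lemma \ref{gauss}.

The roots of $\phi_{j+1}$ are simple and correspond to characters in $\x[p^s]$. So $\lambda(F)=\sum_\xi a_\xi F(\xi)$ for some $P=\sum_\xi a_\xi[\xi]$ supported on $\x[p^s]$. Then $\widehat P(t)=\lambda(\delta_t)$, which gives $\widehat P(0)=0$ and $|\widehat P(a)|=p^{-\theta_L}$. Finally, $(PF)(\chi)$ is the value of $\lambda$ on the translate of $F$ by $\chi$. Hence $|PF|\le|F|$.
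\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Lemma \ref{descent}, Proposition \ref{bestkappa} and Theorem \ref{core} give
\[
D(F)\le p^{\theta_L}D(\varphi^sF)\le p^{\theta_L}c_s\,\overline\Delta_K(F)
\]
for all $s$. Letting $s\to\infty$ proves the inequality.

Now let $L\ne\Qp$, so that $\kappa=p^{-\theta_L}<1$. The extremal function will be an approximation to the nonexistent Dirac measure at $1/\pi$. The ring $\oc[[Z]]$ is free over $\oc[[\phi(Z)]]$ with basis $1,Z,\dots,Z^{q-1}$, so we can write
\[
\delta_1(Z)=\sum_{i=0}^{q-1}Z^iF_i(\phi(Z)),\qquad F_i\in\oc[[Z]].
\]
We claim that $|F_i|\le\kappa$ for $i\ge1$. Let $y$ be a point of the open unit disc, choose $z$ in the disc with $\phi(z)=y$, and choose $g\in\oc$ with $|g|=\kappa$. The series $\phi(Z\ominus z)=\phi(Z)\ominus y$ is a multiple of $\phi(Z)-y$ in $\oc[[Z]]$. So Lemma \ref{gauss} gives
\[
\sum_{i=0}^{q-1}F_i(y)Z^i\equiv\delta_1(Z)=\delta_1(z)\,\delta_1(Z\ominus z)\equiv\delta_1(z)\pmod{(g,\ \phi(Z)-y)}.
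\]
The quotient of $\oc[[Z]]$ by this ideal is free over $\oc/g$ with basis $1,Z,\dots,Z^{q-1}$. Hence $|F_i(y)|\le\kappa$ for $i\ge1$, as claimed.

Thus $|\delta_1-F_0\circ\phi|\le\kappa$. The map $F\mapsto F\circ\phi$ is a Galois equivariant isometry and $\delta_1$ is invariant, so $\overline\Delta_K(F_0)\le\Delta_L(F_0)\le\kappa$. For $\mu\in M$, the measure $\mu\circ\phi$ is supported on $\pi\ol$, so $|\delta_1-\mu\circ\phi|\ge1$. As $\kappa<1$, it follows that $|F_0-\mu|\ge1$. Therefore $D(F_0)\ge1\ge p^{\theta_L}\overline\Delta_K(F_0)$, and equality holds for $F_0$.
\end{proof}

We finish this section by checking that the hypothesis on $K$ is needed. The argument is Tate's method of averaging against an element whose trace is almost a unit \cite[Section 3.2]{Tat}.

\begin{proposition}\label{perfectoid}
If $L\ne\Qp$ and $K$ is perfectoid, there is $F\in A$ with $\Delta_K(F)=0$ and $D(F)>0$.
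\end{proposition}

\begin{proof}
We have $|\Omega|<1$, so we can choose $1<\rho<p$ with $\rho^2|\Omega|<1$. The ideals $I_n=(p^n,Z^n)$ of $\oc[[Z]]$ are stable under $G_K$, and every class modulo $I_n$ has an open stabilizer. Choose $b\in K$ with $\rho^{-1}\le|b\Omega|\le1$. The series $H_2=b\Omega Z$ is invariant modulo $I_2$, because $\delta_1$ is invariant.

Suppose that $H_n\in\oc[[Z]]$ is invariant modulo $I_n$. Choose a finite Galois extension $K'/K$ such that $G_{K'}$ fixes $H_n$ modulo $I_{n+1}$. Choose $\alpha\in o_{K'}$ whose trace $\beta_n\in o_K$ satisfies $|\beta_n|\ge\rho^{-1/2^n}$. Put $H_{n+1}=\sum_\sigma\sigma(\alpha H_n)$, where $\sigma$ runs over representatives of $G_K/G_{K'}$. This series is invariant modulo $I_{n+1}$ and congruent to $\beta_nH_n$ modulo $I_n$.

It follows that $H_n/(\beta_2\cdots\beta_{n-1})$ converges coefficientwise to a $G_K$-invariant $F\in A$ with $|F|\le\rho$. The coefficient of $Z$ in $F$ differs from $b\Omega$ by at most $\rho p^{-2}<\rho^{-1}$, so its absolute value is at least $\rho^{-1}$. For a measure $\mu$ of norm at most $\rho$, the coefficient of $Z$ is $\Omega\,\mu(a\mapsto a)$, of absolute value at most $\rho|\Omega|<\rho^{-1}$. So $F$ does not lie in the closed subspace $M$.
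\end{proof}

\section{The roots of a torsion character form an analytic boundary}\label{secboundary}

In this section we prove Proposition \ref{boundary} and Theorem \ref{general}. By Section \ref{coordinate}, the proposition is a special case of the following lemma.

\begin{lemma}\label{formal}
Let $\mathcal G$ be a one-dimensional formal group of finite height $h$ over $\oc$. Let $\zeta\in\mathfrak m_{\Cp}$ and put $S_k=\{x\in\mathfrak m_{\Cp}:[p^k](x)=\zeta\}$. Then every $F\in\oc[[Z]][1/p]$ satisfies $|F|=\limsup_k\max_{x\in S_k}|F(x)|$.
\end{lemma}

\begin{proof}
Assume that $F\ne0$ and write $|F|=p^{-v(F)}$. Let $z_1,z_2,\dots$ be the zeros of $F$ in the open unit disc, listed with multiplicity. The theory of Newton polygons, applied to $F(Z)$ and $F(x+Z)$, gives $\sum_{z_j\ne0}v(z_j)<\infty$ and
\begin{equation}\label{jensen}
v(F(x))=v(F)+\sum_jv(x-z_j)\qquad(x\in\mathfrak m_{\Cp}).
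\end{equation}
We must find $x\in S_k$, with $k$ arbitrarily large, for which the sum is arbitrarily small.

The set $S_k$ is a coset of $\mathcal G[p^k]$ and has $p^{hk}$ elements. Formula \eqref{jensen} for $[p^k](Z)/Z$ at $0$ shows that the valuations of the nonzero points of $\mathcal G[p^k]$ add up to $k$. Since $v(x\ominus x')=v(x-x')$, we get
\begin{equation}\label{spread}
\sum_{x\in S_k\setminus\{x'\}}v(x-x')=k\qquad(x'\in S_k).
\end{equation}
Choose a real number $r_0>0$ with $r_0\le v(\zeta)$ and $r_0\le v(\omega)$ for all $\omega\in\mathcal G[p]$. Put $r_k=p^{-hk}r_0$. Formula \eqref{jensen} for $[p](Z)$ shows that $v([p](x))=p^hv(x)$ when $v(x)<r_0$. Hence $v(x)\ge r_k$ for all $x\in S_k$.

A zero with $v(z_j)<r_k$ contributes exactly $v(z_j)$ to \eqref{jensen} at each $x\in S_k$. The total contribution of these zeros is a tail of a convergent series, so it tends to $0$ as $k\to\infty$.

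Let $N_k$ be the number of zeros with $v(z_j)\ge r_k$. Then
\[
\sum_{k\ge0}N_kr_k\le2\sum_j\min(v(z_j),r_0)<\infty .
\]
So $kN_kp^{-hk}\to0$ along a subsequence. Take $k$ in this subsequence, large enough that $N_k\le p^{hk}/2$. For each of these $N_k$ zeros $z_j$, choose a point $x_j'\in S_k$ nearest to $z_j$. Let $S'$ be the complement in $S_k$ of the chosen points. For $x\in S'$ the ultrametric inequality gives $v(x-z_j)\le v(x-x_j')$. By \eqref{spread},
\[
\sum_{x\in S'}\ \sum_{v(z_j)\ge r_k}v(x-z_j)\le kN_k.
\]
As $S'$ has at least $p^{hk}/2$ elements, the inner sum is at most $2kN_kp^{-hk}$ for some $x\in S'$. This tends to $0$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The variety $\widehat T_W$ is a smooth closed subgroup of the polydisc of characters of $T$, defined over $K$. It contains all characters of finite order, and its group of $\Cp$-points is $p$-divisible. Apart from Proposition \ref{boundary}, these are the only properties of $\x$ used in Sections \ref{charvar}, \ref{translations} and \ref{proofmain}. So it suffices to prove that
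\begin{equation}\label{pointwise}
|F(\chi)|\le\limsup_{k\to\infty}\max_{\xi^{p^k}=\zeta}|F(\xi)|
\end{equation}
for every bounded function $F$, every $\zeta\in\Gamma$ and every $\chi\in\widehat T_W(\Cp)$. We may assume that $T\ne0$. Put $w=\log\chi:T\to\Cp$.

Suppose first that $w$ is injective. The subgroup $Y=\widehat T_{\Cp w}$ of $(\widehat T_W)_{\Cp}$ contains $\chi$ and $\Gamma$. By the classification of $p$-divisible groups over $\oc$, it is isomorphic to the generic fibre of a $p$-divisible group $\mathcal G$ of dimension $1$ whose height is the rank of $T$; see \cite[Theorem B]{SW} and \cite[Theorem C]{KS}. The identity component $Y^0$ is the open disc attached to the formal group $\mathcal G^0$.

We check that $\mathcal G$ is connected. If not, the torsion of $Y^0$ is a divisible subgroup of $\Gamma$ of smaller corank, so all its elements are trivial on some $t\ne0$. Lemma \ref{formal} then shows that $\delta_t-1$ vanishes on $Y^0$. But $Y^0$ contains $\exp(cw)$ for all small $c\in\Cp$, so $w(t)=0$, a contradiction. Hence $Y=Y^0$, and \eqref{pointwise} follows from Lemma \ref{formal} applied to $F|_Y$.

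For general $\chi$, let $w_1,\dots,w_r$ be a basis of $W$. The values of $w,w_1,\dots,w_r$ generate a finitely generated extension of $\Qp$, over which $\Cp$ has infinite degree. So there are arbitrarily small $a_1,\dots,a_r\in\Cp$ such that $1,a_1,\dots,a_r$ are linearly independent over this field. Since $W$ separates points, $w+\sum a_iw_i$ is injective. Thus \eqref{pointwise} holds at $\chi\exp(\sum a_iw_i)$, and by continuity it holds at $\chi$.
\end{proof}

\begin{remark}
The hypothesis on $W$ is necessary. If $W$ kills some $t\ne0$, then $\chi(t)$ is a root of unity for every $\chi\in\widehat T_W(\Cp)$. The indicator function of the locus $\chi(t)=1$ is then a nontrivial invariant idempotent. It is not a measure, because the measures form an integral domain.
\end{remark}

\section{Approximation in the cyclotomic tower}\label{sectower}

In this section we prove Lemma \ref{tower}. Part (2) is a cyclotomic counterpart of \cite[Th\'eor\`eme 1.7]{LB}, where the constants $c_s$ appear for the tower of $p$-power roots of a uniformizer. We use the following result, contained in \cite[Section 3.2, Proposition 9 and its proof]{Tat}.

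\begin{theorem}[Tate]\label{tate}
Let $E/\Qp$ be finite. Then $\dd(E_n/\Qn n)\to0$ as $n\to\infty$. For every finite extension $E'/E_\infty$, the set $\tr_{E'/E_\infty}(o_{E'})$ contains $\mathfrak m_{E_\infty}$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{tower}(1)]
Choose $0<\eta<1/2$ with $p^{3\eta}\le\rho$. Since $K$ is not perfectoid, there is a finite extension $E^0\subseteq K$ of $\Qp$ such that $\dd(E/E^0)\le\eta$ for all finite extensions $E/E^0$ inside $K$. By Theorem \ref{tate} we can choose $m\ge2$ with $\dd(E^0_m/\Qn m)\le\eta$ and $v(\eps_m-1)\le\eta$. For every such $E$ we have $\dd(E_m/\Qn m)\le2\eta$. Since $\dd(\Qn n/\Qn m)=n-m$ for $n\ge m$, we get
\[
\dd(E_n/E_m)=\dd(E_n/\Qn m)-\dd(E_m/\Qn m)\ge n-m-2\eta .
\]

The Galois group of $E_n/E_m$ is a subgroup of the cyclic group $(1+p^m\Zp)/(1+p^n\Zp)$. If its order is $p^j$, the minimal polynomial of $\eps_n$ over $E_m$ is $g(X)=X^{p^j}-\eps_{n-j}$, and $v(g'(\eps_n))=j$. The different divides $g'(\eps_n)$, so $j=n-m$.

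The conductor of the order $o_{E_m}[\eps_n]$ in $o_{E_n}$ is $g'(\eps_n)$ times the inverse different \cite[Chapter III, \S6]{Ser}. Its valuation is therefore at most $2\eta$. Let $y=\sum_{u<p^{n-m}}b_u\eps_n^u$ be nonzero, with $b_u\in E_m$. After multiplying $y$ by an integer power of $\eps_m-1$, we may assume that $2\eta\le v(y)\le3\eta$. Then $y\in o_{E_m}[\eps_n]$, and so
\[
\max_u|b_u|\le1\le p^{3\eta}|y|\le\rho|y|.
\]
The union of the fields $E_m$ is dense in $K_m$, so the inequality $\max_u|b_u|\le\rho|y|$ holds for all $b_u\in K_m$. In particular these $\eps_n^u$ are linearly independent over $K_m$, and $[K_n:K_m]=p^{n-m}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tower}(2)]
Keep the same $m$, and put $r=n-s\ge m$. By part (1) there is $\gamma\in G_{K_r}$ with $\cyc(\gamma)=1+p^r$. By continuity we may assume that $x$ is algebraic over $\Qp$. Let $\eta>\Delta_{K_r}(x)$.

We first move $x$ into $K_\infty$. Choose a finite extension $E\subseteq K$ of $\Qp$ such that $x$ has the same conjugates over $E_\infty$ as over $K_\infty$. By Theorem \ref{tate} there is $\alpha\in E_\infty(x)$ of trace $1$ over $E_\infty$ with $|\alpha|\Delta_{K_r}(x)\le\eta$. Put $y=\tr(\alpha x)$. Then $y-x=\sum_\iota\iota(\alpha)(\iota(x)-x)$, where $\iota$ runs over the $E_\infty$-embeddings of $E_\infty(x)$. So $|y-x|\le\eta$, and hence $|\gamma y-y|\le\eta$. Choose $N\ge n$ with $y\in K_N$.

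Next we invert $\gamma-1$ on a complement of $\Qn n$. Let $X_l$ be the $\Qp$-span of the primitive $p^l$-th roots of unity. Then
\[
\Qn N=\Qn n\oplus X_{n+1}\oplus\dots\oplus X_N
\]
is a decomposition into $\gamma$-stable $\Qn m$-subspaces. Let $\omega$ be a primitive $p^l$-th root of unity with $l>n$. The element $\varpi=\omega^{p^r}-1$ is a uniformizer of $\Qn{l-r}$, and $|\varpi|\ge c_s^{-1}$ because $l-r\ge s+1$. For $a\in\Qn{l-r}$ we have
\[
(\gamma-1)(a\omega)=\bigl(\varpi\,\gamma(a)+\gamma(a)-a\bigr)\,\omega .
\]
The element $\gamma\varpi-\varpi=(1+\varpi)((1+\varpi)^{p^r}-1)$ is either zero or of absolute value $|\varpi|^{p^r}\le|\varpi|^4$. Expanding $a$ in powers of $\varpi$ with digits in $\{0,\dots,p-1\}$ gives $|\gamma(a)-a|\le|\varpi|^3|a|$. So $\gamma-1$ preserves the finite-dimensional $\Qp$-space $\Qn{l-r}\,\omega$ and multiplies absolute values on it by exactly $|\varpi|$. Hence it is bijective on this space. These spaces span $X_l$, so $\gamma-1$ is bijective on $X_l$, and $|(\gamma-1)^{-1}\omega|\le c_s$.

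Let $S$ be the $\Qn m$-linear endomorphism of $\Qn N$ that is $0$ on $\Qn n$ and $(\gamma-1)^{-1}$ on each $X_l$. We have shown that $|S(\eps_N^u)|\le c_s$ for all $u$. By part (1) we have $K_N=K_m\otimes_{\Qn m}\Qn N$, and the $K_m$-linear extension of $S$ to $K_N$ has norm at most $\rho c_s$. The element $y-S(\gamma y-y)$ lies in $K_n$, and its distance from $x$ is at most $\rho c_s\eta$. Letting $\eta\to\Delta_{K_r}(x)$ completes the proof.
\end{proof}

\section{Sections modulo powers of $\pi$}\label{secmodpi}

In this section we prove Corollary \ref{modpi}. We use the theorem of Bartenwerfer and van der Put that, on a closed disc and for any $\eta>0$, the sheaf of analytic functions of absolute value less than $\eta$ has no higher cohomology; see \cite[Theorem 13]{KST}.

\begin{lemma}\label{glue}
Let $\eta>0$, let $(U_i)$ be an admissible affinoid covering of $\x$, and let $f_i\in\oo(U_i)$ satisfy $|f_i-f_j|\le\eta$ on $U_i\cap U_j$. For every $\rho>1$ there is $F\in A$ with $|F-f_i|\le\rho^2\eta$ on $U_i(\Cp)$ for all $i$.
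\end{lemma}

\begin{proof}
Identify $\x_{\Cp}$ with the open unit disc, and let $r<1$ lie in $p^{\mathbb Q}$. Apply the vanishing theorem to the cocycle $(f_i-f_j)$ on the closed disc of radius $r$. This gives an analytic function $F_r=\sum_ka_{k,r}Z^k$ on that disc which is within $\rho\eta$ of each $f_i$ where both are defined. Consequently
\[
|a_{k,r}|\,r^k\le\max(1,\rho\eta),\qquad |a_{k,r}-a_{k,r'}|\min(r,r')^k\le\rho\eta .
\]
For each $k$ choose such a radius $r_k$ with $r_k^k\ge\rho^{-1}$, and put $F=\sum_ka_{k,r_k}Z^k$. The first inequality shows that $F\in A$. The second gives $|a_{k,r_k}-a_{k,r}|\,r^k\le\rho^2\eta$ for all $k$ and $r$. So $|F-F_r|\le\rho^2\eta$ on the disc of radius $r$, for every $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modpi}]
(1) A global section of $\oo/\pi^n\oo$ is represented by a family $(f_i)$ as in Lemma \ref{glue}, with $\eta=|\pi^n|$. Let $\rho>1$ and take $F$ from that lemma. The $f_i$ are defined over $L$, so $\Delta_L(F)\le\rho^2|\pi^n|$. Since $c_0\le|\pi|^{-e_0}$, Theorem \ref{main} provides $\mu_\rho\in M_L$ with
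\[
|\mu_\rho-f_i|\le\rho^3|\pi^{n-e_0}|\quad\text{on }U_i,\text{ for all }i.
\]
The norm on $M_L$ takes its values in $|L|$. Fix $\rho$ with $\rho^3<|\pi|^{-1}$. Then $|\mu_\rho-\mu_{\rho'}|\le|\pi^{n-e_0}|$ for all $1<\rho'\le\rho$. Letting $\rho'\to1$ gives $|\mu_\rho-f_i|\le|\pi^{n-e_0}|$ on $U_i$. In particular $|\mu_\rho|\le1$, so $\mu_\rho\in\ol[[\ol]]$.

(2) The $\pi^n$-torsion of $H^1(\x,\oo)$ is the cokernel of $H^0(\x,\oo)\to H^0(\x,\oo/\pi^n\oo)$. For $n\ge e_0$, part (1) shows that $\pi^{e_0}$ kills this cokernel.

(3) Put $N=H^0(\x,\mathscr V)$ and $\Lambda=\ol[[\ol]]$, and fix an isomorphism $\mathscr V/\pi^{e_0+1}\mathscr V\cong(\oo/\pi^{e_0+1}\oo)^r$. The composite
\[
N\longrightarrow H^0(\x,\oo/\pi^{e_0+1}\oo)^r\longrightarrow H^0(\x,\oo/\pi\oo)^r
\]
is $\Lambda$-linear with kernel $\pi N$. By (1), its image is contained in the image of $\Lambda^r$. As $\Lambda$ is noetherian, $N/\pi N$ is finitely generated. The ring $\Lambda$ is $\pi$-adically complete and $N$ is $\pi$-adically separated, so lifts of finitely many generators of $N/\pi N$ generate $N$.
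\end{proof}

\end{document}
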